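\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OP}{\mathrm{OP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\def\refname{Bibliography}

\title[Universal adic realization]{Universal adic realization and colourings of tail classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vershik and Zatitskii proved that the product of the odometer with any action
of $\Z$ or of $\D=\bigoplus\Z/2\Z$ having a two-element generator can be
realized as the adic action on the graph of ordered pairs with a central
measure. We give a short proof that treats both groups at once. A path in the
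graph is a binary sequence together with a colouring of its tail class, and an
adic action moves the sequence without changing the colouring. The same proof
applies to all countably infinite amenable groups. We also describe the ergodic
central measures and show that they are dense among all central measures.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the graph $\OP$ of ordered pairs, studied by Vershik and
Zatitskii in~\cite{VZ17}. We do three things:

-- we give a short proof of the main result of~\cite{VZ17}, the universality of
the adic actions of $\Z$ and $\D=\bigoplus_{0}^{\infty}\Z/2\Z$ on the paths
of~$\OP$, in both its topological and its metric form;

-- we extend the metric form to all countably infinite amenable groups;

-- we give a short derivation of the list of ergodic central measures and prove
that the central measures form a Poulsen simplex.

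The first item is our main purpose. Its proof uses only the definitions and is
independent of the other two.

\subsection{Universal adic realization}
By a theorem of Vershik~\cite{V81}, \cite{V82}, each ergodic automorphism is an
adic transformation on some graded graph. The question of using one graph for a
whole class of actions is discussed in the survey~\cite{V16}. Theorems~1 and~2
of~\cite{VZ17} show that $\OP$ serves for all products of the odometer with an
action having a two-element generator. They are contained in Theorems~\ref{t1}
and~\ref{t2} below. The later papers~\cite{VZ18} and~\cite{VZ19} dispense with
the odometer by passing to a different graph.

The proof in~\cite{VZ17} has two stages. For~$\D$, the vertices of a path are
labelled by configurations on finite subgroups. These labels do not agree with
one another, so they are corrected by translations and then glued, and
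equivariance is checked on the generators. For~$\Z$, the adic transformation is
written as a skew product by means of a $\D$-valued cocycle. The skew product is
then turned into a direct product by a fibrewise change of variables, which is
found from a functional equation and shown to be measurable.

We glue the labels on a tail class of binary sequences instead of on the group.
There they agree without correction, and the function so obtained is unchanged
by the action. The group enters only at the last step, as a way of enumerating
the tail class. Thus there is no cocycle, no functional equation and no
reduction of one group to the other. Commutativity is not used either, which
gives an answer, in the measure-theoretic setting, to the question about
non-Abelian amenable groups in~\cite[\S\,1.1]{VZ17}.

The isomorphisms we obtain are the same maps as in~\cite{VZ17}, and the idea of
regarding a vertex as a finite configuration comes from that paper. Coding a
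point by its name along the orbit is classical. For~$\Z$, the recovery of a
sequence from nested words with marked positions is familiar from the `principal
subwords' of Foreman and Weiss~\cite{FW}. Coloured trees with a marked leaf are
used to construct adic realizations in~\cite[\S\,3]{VZ18}.

\subsection{Central measures}
The ergodic central measures are listed in~\cite[Theorem~4]{VZ17}, where two
types of measure are analysed separately. We obtain both types from one Fourier
argument of the kind that is standard for compact group extensions
(see~\cite{F}). A footnote to that theorem credits the referee with suggesting a
proof through the theory of extensions. The Poulsen property is left open
in~\cite[\S\,5.2]{VZ17}. We prove it by the approximation with independent
blocks that is well known for the full shift (cf.~\cite{P}). The results
of~\cite{VZ17} on scaled entropy are not considered here.

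\subsection{Plan of the paper}
The definitions are in~\S\,\ref{s2}, and the universality theorems are proved
in~\S\,\ref{s3}. Central measures are studied in~\S\,\ref{s4}.

\section{The graph of ordered pairs and its adic actions}
\label{s2}

\subsection{Odometers}
Let $I=\{0,1\}$, let $\Omega$ be the space of sequences
$\alpha=(\alpha_0,\alpha_1,\dots)$ with terms in~$I$, and let $m$ be the uniform
product measure on~$\Omega$. We write
$$
\alpha|_n=(\alpha_0,\dots,\alpha_{n-1}),\qquad
\alpha^{(n)}=(\alpha_n,\alpha_{n+1},\dots),
$$
and denote concatenation by juxtaposition. The \emph{tail class} $[\alpha]$
consists of the sequences that differ from $\alpha$ in finitely many places.

The group $\D$ of finitely supported sequences acts on $\Omega_{\D}=\Omega$ by
coordinatewise addition modulo~$2$. The group $\Z$ acts by powers of the map
$\mathbb{O}\colon 1^n0\beta\mapsto 0^n1\beta$ on the set $\Omega_{\Z}$ of
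sequences with infinitely many zeros and infinitely many ones. We call these
actions the \emph{odometers}. For either group~$G$, the set $\Omega_G$ has
measure one and
\begin{equation}
\label{free}
g\mapsto g\alpha \ \text{ is a bijection of $G$ onto $[\alpha]$ for every }
\alpha\in\Omega_G.
\end{equation}
For $\D$ this is clear. For $\Z$, read $\alpha$ as the $2$-adic integer
$\sum\alpha_i2^i$. Then $\mathbb{O}$ is the addition of~$1$ on
$\Omega_{\Z}=\Z_2\setminus\Z$, so the action is free. It changes only finitely
many digits, and two sequences in one tail class differ by an integer.

\subsection{The graph and the actions}
The floors of $\OP$ are $\OP_0=I$ and $\OP_{n+1}=\OP_n\times\OP_n$. A vertex
$(u_0,u_1)$ receives two edges: one of index~$0$ from~$u_0$ and one of index~$1$
from~$u_1$. An infinite path $x$ starting on floor~$0$ is recorded by its
vertices $v_n\in\OP_n$ and its \emph{index sequence} $\alpha\in\Omega$, where
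$\alpha_n$ is the index of the edge from $v_n$ to~$v_{n+1}$. The space
$\T(\OP)$ of these paths carries the cylinder topology. Let $\T_G$ be the set of
paths with $\alpha\in\Omega_G$.

An edge is determined by its end and its index. Hence for each
$\beta\in[\alpha]$ there is exactly one path with index sequence $\beta$ that
eventually coincides with~$x$.

\begin{definition}
\label{d1}
For $g\in G$ and $x\in\T_G$, let $gx$ be the path with index sequence $g\alpha$
that eventually coincides with~$x$. This is the \emph{adic action} of~$G$.
\end{definition}

These are the actions of~\cite[\S\,2.2]{VZ17}. A generator of $\D$ changes one
index and keeps the others. The generator of $\Z$ is the adic transformation: it
replaces the first index~$0$ by~$1$ and all earlier indices by~$0$. Here
$\T_{\D}=\T(\OP)$, and $\T_{\Z}$ is the set on which all powers of the adic
transformation are defined.

\subsection{Central measures}
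\label{ss2.3}
A Borel probability measure on $\T(\OP)$ is \emph{central} if, for each~$n$, its
conditional measures on the classes of paths coinciding from floor $n$ onwards
are uniform. These classes are the orbits of the subgroup of $\D$ that changes
only the first $n$ indices. So the central measures are the $\D$-invariant ones.

They are also exactly the $G$-invariant probability measures on~$\T_G$. Indeed,
under a central measure the index sequence has law~$m$, so $\T_G$ has measure
one. On $\T_G$ the groups $G$ and $\D$ have the same orbits,
by~\eqref{free}. Each element of either group therefore agrees with elements of
the other on the pieces of a countable Borel partition, and the two groups have
the same invariant measures.

\section{Description of the path space and universality}
\label{s3}

\subsection{The isomorphism theorem}
Let $G$ be $\Z$ or $\D$, written multiplicatively where convenient. It acts on
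$I^G$ by the shift $(gw)(h)=w(hg)$ and on $I^G\times\Omega_G$ diagonally.

\begin{theorem}
\label{t1}
For $x\in\T_G$ put $\Psi(x)=(w,\alpha)$, where $\alpha$ is the index sequence
of~$x$ and $w(g)$ is the initial vertex of~$gx$. Then $\Psi$ is an equivariant
homeomorphism of $\T_G$ onto $I^G\times\Omega_G$.
\end{theorem}

The proof rests on a description of paths that involves no group.

\subsection{Paths as colourings and proof of Theorem~\ref{t1}}
We identify $\OP_n$ with the set of all functions $I^n\to I$. A vertex of
floor~$0$ is a function on the one-point set~$I^0$, and a pair $(u_0,u_1)$ is
the function $v(bi)=u_i(b)$. Thus the edge of index $i$ into $v$ starts at the
function $b\mapsto v(bi)$.

\begin{lemma}
\label{l1}
The formula
\begin{equation}
\label{col}
v_n(b)=c\bigl(b\alpha^{(n)}\bigr),\qquad n\geq0,\quad b\in I^n,
\end{equation}
defines a bijection between the paths and the pairs $(\alpha,c)$, where
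$\alpha\in\Omega$ and $c\colon[\alpha]\to I$ is an arbitrary function. If
$\beta\in[\alpha]$, then the paths $(\alpha,c)$ and $(\beta,c)$ eventually
coincide.
\end{lemma}

\begin{proof}
Since $b\alpha^{(n)}=(b\alpha_n)\alpha^{(n+1)}$, the sets
$\{b\alpha^{(n)}\colon b\in I^n\}$ increase with~$n$, and their union
is~$[\alpha]$. So a sequence of vertices $v_n$ comes from a function~$c$,
necessarily unique, if and only if $v_n(b)=v_{n+1}(b\alpha_n)$ for all $n$
and~$b$. This is precisely the condition that the $v_n$ form a path with index
sequence~$\alpha$. If $\beta\in[\alpha]$, then $\alpha^{(n)}=\beta^{(n)}$ for
large~$n$, and \eqref{col} gives the same vertices for both pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l1} and Definition~\ref{d1}, the adic action is
$g(\alpha,c)=(g\alpha,c)$. The initial vertex of $(\alpha,c)$ is $c(\alpha)$.
Hence
\begin{equation}
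\label{name}
w(h)=c(h\alpha),\qquad h\in G.
\end{equation}
By~\eqref{free}, for fixed $\alpha$ this is a bijection between the functions
$c$ on $[\alpha]$ and the functions $w$ on~$G$. So $\Psi$ is bijective.
Replacing $\alpha$ by $g\alpha$ replaces $w(h)$ by $c(hg\alpha)=w(hg)$, so
$\Psi$ is equivariant.

It remains to compare the topologies. Read words in $I^n$ as elements of $\D$
or as integers $\sum b_i2^i$, according to the group. The element of $G$ taking
$\alpha$ to $b\alpha^{(n)}$ is then the difference $b-\alpha|_n$, and
\begin{equation}
\label{window}
v_n(b)=w(b-\alpha|_n).
\end{equation}
Thus fixing the beginning of $x$ up to floor $n$ is the same as fixing
$\alpha|_n$ and the values of $w$ on the finite set $I^n-\alpha|_n$. These sets
increase to~$G$, so $\Psi$ takes a neighbourhood base at $x$ to a neighbourhood
base at~$\Psi(x)$.
\end{proof}

\subsection{Universality}
A \emph{two-element generator} of a measure-preserving action of $G$ on a
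Lebesgue space $(X,p)$ is a measurable function $f\colon X\to I$ for which the
map $y\mapsto(f(gy))_{g\in G}$ is injective mod~$0$. This map is then an
isomorphism onto the shift on $(I^G,\eta)$, where $\eta$ is the image of~$p$.

\begin{theorem}
\label{t2}
Let $G=\Z$ or $\D$. The map $\Psi$ gives a bijection between the central
measures and the invariant probability measures on $I^G\times\Omega_G$. For
every action of $G$ on $(X,p)$ with a two-element generator, ergodic or not,
there is a central measure $\mu$ such that the adic action on $(\T(\OP),\mu)$ is
isomorphic to the product of the given action and the odometer on
$(X\times\Omega,p\times m)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{t1} and~\S\,\ref{ss2.3}. For the
second, take $\mu=\Psi^{-1}_*(\eta\times m)$.
\end{proof}

This completes the proof of the universality theorem.

\subsection{Amenable groups}
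We use the theorem of Dye~\cite{D} and Ornstein--Weiss~\cite{OW}: any two
ergodic measure-preserving actions of countable amenable groups on non-atomic
Lebesgue spaces are orbit equivalent. Let $G$ be a countably infinite amenable
group. Apply this theorem to a Bernoulli shift of~$G$, which is free mod~$0$,
and to the odometer of~$\D$. We obtain a Borel set $\Omega_G$ of measure one,
made up of tail classes, with an $m$-preserving Borel action of $G$
satisfying~\eqref{free}. Fix such an action and call it the odometer of~$G$.
Definition~\ref{d1} and~\S\,\ref{ss2.3} apply without change.

\begin{corollary}
Theorem~\ref{t2} holds for every countably infinite amenable group.
\end{corollary}

\begin{proof}
The proof that $\Psi$ is an equivariant bijection used only~\eqref{free}.
By~\eqref{col} and~\eqref{name}, we have $w(g)=v_n(b)$ whenever $\alpha$ lies in
the Borel set $\{\alpha\colon g\alpha=b\alpha^{(n)}\}$. These countably many
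sets cover $\Omega_G$ both when $g$ is fixed and when $(n,b)$ is fixed. Hence
$\Psi$ and $\Psi^{-1}$ are Borel, which is all that the proof of
Theorem~\ref{t2} requires.
\end{proof}

\section{Invariant measures on $I^G\times\Omega$}
\label{s4}

Again let $G=\Z$ or $\D$. We regard $\Omega$ as a compact group, namely $\Z_2$
or $\prod\Z/2\Z$ respectively, on which the dense subgroup $G$ acts by
translations. Every invariant probability measure on $I^G\times\Omega$ has
second projection~$m$. By Theorem~\ref{t2}, these measures may therefore be
identified with the central measures.

\subsection{Ergodic measures}
The projection to $I^G$ of an ergodic measure is ergodic, so we fix an ergodic
invariant measure $\eta$ on~$I^G$. Let $\Lambda$ be the set of characters $\chi$
of $\Omega$ for which there is a non-zero $f\in L^2(\eta)$ with
$f(gw)=\chi(g)f(w)$ for all $g\in G$. By ergodicity we may take $|f|=1$, so
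$\Lambda$ is a group. Let $K$ be the quotient of $\Omega$ by the annihilator
of~$\Lambda$, with projection $\pi\colon\Omega\to K$. The characters of $K$ are
the elements of~$\Lambda$.

\begin{definition}
A measurable map $\varphi\colon I^G\to K$, considered mod~$0$, is
\emph{equivariant} if $\varphi(gw)=\varphi(w)+\pi(g)$ for all $g\in G$ and
$\eta$-almost all~$w$. We denote by $\nu_\varphi$ the law of $(w,\alpha)$ when
$w$ has law $\eta$ and, given~$w$, the point $\alpha$ is uniformly distributed
on the coset $\pi^{-1}(\varphi(w))$.
\end{definition}

\begin{theorem}
\label{t3}
Equivariant maps exist, and any two differ by a constant. The correspondence
$\varphi\mapsto\nu_\varphi$ is a bijection from these maps onto the ergodic
invariant measures on $I^G\times\Omega$ with projection~$\eta$.
\end{theorem}

\begin{proof}
Let $\nu$ be an ergodic measure with projection~$\eta$. One exists, since almost
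every ergodic component of $\eta\times m$ projects to~$\eta$.

If $\chi\in\Lambda$ has eigenfunction $f$ with $|f|=1$, then
$\chi(\alpha)\overline{f(w)}$ is invariant and hence constant $\nu$-almost
everywhere. The countable group $\Lambda$ separates the points of~$K$. So
$\pi(\alpha)=\varphi(w)$ almost everywhere for some measurable~$\varphi$, which
is equivariant because $\nu$ is invariant. If $\chi\notin\Lambda$, the
conditional expectation $F(w)=\mathbb{E}_\nu(\chi(\alpha)\mid w)$ satisfies
$F(gw)=\chi(g)F(w)$, so $F=0$. The conditional law of $\alpha$ given $w$ thus
has the same Fourier coefficients as the uniform measure on
$\pi^{-1}(\varphi(w))$. Hence $\nu=\nu_\varphi$.

If $\varphi'$ is any equivariant map, then $\varphi'-\varphi$ is invariant and
so equals a constant~$\pi(s)$. The measure $\nu_{\varphi'}$ is the image of
$\nu_\varphi$ under the map $(w,\alpha)\mapsto(w,\alpha+s)$, which commutes with
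the action. It is therefore invariant and ergodic. Finally, $\nu_\varphi$
determines~$\varphi$.
\end{proof}

\begin{remark}
For $G=\Z$, let $\mathbb{S}$ be the shift and let $k$ be the supremum of those
$n\geq0$ for which $e^{2\pi i/2^n}$ is an eigenvalue of $(\mathbb{S},\eta)$. If
$k<\infty$, then $K=\Z/2^k\Z$ and
$$
\nu_\varphi=\sum_{j=0}^{2^k-1}\mathbb{S}^j_*\theta\times m|_{j+2^k\Z_2},
\qquad \theta=2^k\eta|_{\{\varphi=0\}}.
$$
If $k=\infty$, then $K=\Z_2$, the map $\varphi$ is a factor map onto the
odometer, and $\nu_\varphi$ is carried by its graph. These are, respectively,
the measures of periodic type and the aperiodic measures
of~\cite[Theorem~4]{VZ17}.
\end{remark}

\subsection{Approximation by ergodic measures}

\begin{proposition}
The ergodic central measures are weakly dense among all central measures. In
other words, the central measures form a Poulsen simplex.
\end{proposition}

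\begin{proof}
Take $G=\Z$ and put $R=\mathbb{S}\times\mathbb{O}$. Let $\mu$ be central, fix
$n$, and let $\theta$ be the law of $v_n$ under~$\mu$, with $v_n$ read as a word
of length~$2^n$. Let $\vartheta$ be the measure on $I^{\Z}$ under which the
blocks on the intervals $[j2^n,(j+1)2^n)$, $j\in\Z$, are independent with
law~$\theta$. Put $A=2^n\Z_2$.

The map $R^{2^n}$ preserves $\vartheta\times m|_A$ and is ergodic for it, being
the product of a Bernoulli shift and an ergodic rotation. The sets
$R^j(I^{\Z}\times A)$, $0\leq j<2^n$, are disjoint and are permuted cyclically.
Hence
$$
\nu_n=\sum_{j=0}^{2^n-1}R^j_*(\vartheta\times m|_A)
$$
is an ergodic invariant probability measure. Let $\mu_n$ be the corresponding
central measure. By~\eqref{window}, $v_n=w|_{[0,2^n)}$ when $\alpha\in A$. So
both $\mu_n$ and $\mu$ give weight $2^{-n}\theta(v)$ to the cylinder of the path
into $v\in\OP_n$ with all indices zero. By centrality they agree on every
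cylinder of length~$n$. Therefore $\mu_n\to\mu$ weakly.
\end{proof}

\section{Conclusion}

1.~The universality of $\OP$ comes from the fact that every function on $I^n$ is
a vertex. A path is therefore an arbitrary colouring of a tail class with a
marked point, and an adic action moves only the marked point.

2.~The group matters only through property~\eqref{free}. For $\Z$ and $\D$ the
odometer is explicit and the isomorphism is a homeomorphism. For a general
amenable group the odometer is supplied by orbit equivalence, and we obtain a
Borel isomorphism on a set that has full measure for all central measures.

\begin{thebibliography}{99}

\bibitem{VZ17}
A.~M.~Vershik and P.~B.~Zatitskii, \emph{Universal adic approximation, invariant
measures and scaled entropy}, Izv. Math. \textbf{81}:4 (2017), 734--770;
arXiv:1709.08670.

\bibitem{V81}
A.~M.~Vershik, \emph{Uniform algebraic approximation of shift and multiplication
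operators}, Dokl. Akad. Nauk SSSR \textbf{259}:3 (1981), 526--529.

\bibitem{V82}
A.~M.~Vershik, \emph{A theorem on periodical Markov approximation in ergodic
theory}, Zap. Nauchn. Sem. LOMI \textbf{115} (1982), 72--82.

\bibitem{V16}
A.~M.~Vershik, \emph{Asymptotic theory of path spaces of graded graphs and its
applications}, arXiv:1604.03022.

\bibitem{VZ18}
A.~M.~Vershik and P.~B.~Zatitskii, \emph{Combinatorial invariants of metric
filtrations and automorphisms; the universal adic graph}, arXiv:1812.07841.

\bibitem{VZ19}
A.~M.~Vershik and P.~B.~Zatitskii, \emph{On a universal Borel adic space},
arXiv:1909.00776.

\bibitem{FW}
M.~Foreman and B.~Weiss, \emph{Odometer based systems}, arXiv:2009.10162.

\bibitem{F}
H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer.
J. Math. \textbf{83} (1961), 573--601.

\bibitem{P}
K.~R.~Parthasarathy, \emph{On the category of ergodic measures}, Illinois J.
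Math. \textbf{5} (1961), 648--656.

\bibitem{D}
H.~A.~Dye, \emph{On groups of measure preserving transformations.~I}, Amer. J.
Math. \textbf{81} (1959), 119--159.

\bibitem{OW}
D.~S.~Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions.~I:
The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\end{thebibliography}

\end{document}
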